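\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Global convergence to Turing patterns]{Global convergence to Turing patterns in the one-dimensional Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B40, 35K57; Secondary: 35B36, 92C15}
\keywords{Pattern formation, Turing instability, shadow system, non-local equation, Lyapunov functional, zero number}

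\begin{abstract}
We determine the long-time behaviour of all positive solutions of the non-local Gierer--Meinhardt equation with quadratic kinetics on an interval of any length. The cross-inhibition index is assumed to be at least $4/5$, which covers both classical exponent sets, $(2,1,2,0)$ and $(2,4,2,4)$. Although the equation is not a gradient flow, every solution converges to a steady state. When the constant state is Turing unstable, the solutions from an open dense set of initial data converge to one of two mirror-image monotone patterns. Otherwise the constant state attracts all solutions. Outside a discrete set of lengths, we prove the same for the shadow system and for the full Gierer--Meinhardt system, provided the inhibitor diffuses and responds fast enough. The proof uses a functional which decreases in an explicit region of phase space, together with an inequality which forces every non-constant limit set to meet that region.
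\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{T} proposed that an organism can acquire spatial structure because diffusion destabilises a uniform chemical equilibrium. His analysis was linear, and so it left open what the destabilised system eventually does. Gierer and Meinhardt \cite{GM} designed a nonlinear mechanism for which the outcome should be a robust pattern. In their simulations a nearly uniform one-dimensional tissue develops a peak of activator at one end, which they interpreted as the head of a hydra. On an interval, and without basal production, their system is
\begin{equation}\label{GM}
\begin{aligned}
&u_t=u_{xx}-u+\frac{u^p}{v^q},\qquad \tau v_t=Dv_{xx}-v+\frac{u^r}{v^s},\qquad 0<x<L,\\
&u_x=v_x=0\ \text{ at }x=0,L,\qquad u(\cdot,0)=u_0>0,\quad v(\cdot,0)=v_0>0 .
\end{aligned}
\end{equation}
Here $u$ is the activator and $v$ is the inhibitor. We have scaled the diffusivity of $u$ to one, so a diffusivity $\epsilon^2$ on the unit interval corresponds to $L=1/\epsilon$. The \emph{cross-inhibition index} is $\gamma=q/(s+1)$, and the \emph{Turing condition} is $p-1<r\gamma$. The two classical choices of $(p,q,r,s)$ are $(2,1,2,0)$ and $(2,4,2,4)$, for which $\gamma=1$ and $\gamma=4/5$.

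As $D\to\infty$ the inhibitor becomes uniform in space. This gives the \emph{shadow system} \cite{K,Ni,HS}, in which $v=v(t)$ and the second equation is replaced by its spatial mean. We regard it as the case $D=\infty$ of \eqref{GM}. If also $\tau=0$, then $v^{s+1}=\ol{u^r}$, where the bar denotes the mean over $(0,L)$, and one non-local equation remains. In this paper
\[
p=r=2,\qquad s\ge0,
\]
so that the Turing condition is $\gamma>1/2$ and the non-local problem is
\begin{equation}\label{NL}
u_t=u_{xx}-u+\frac{u^2}{\bigl(\,\ol{u^2}\,\bigr)^{\gamma}},\qquad u_x=0\ \text{ at }x=0,L,\qquad u(\cdot,0)=u_0>0 .
\end{equation}

Kavallaris and Suzuki \cite{KS} studied the non-local equation for general exponents and dimensions. They asked when it produces patterns, and when it governs the dynamics of the full system. For $r=p+1$ the equation is a gradient flow, and in that case they showed, for a range of $p$ and $\gamma$, that $\omega$-limit sets consist of steady states. This excludes both classical models.

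For the classical exponents much is known about existence of solutions. Global existence for \eqref{GM} was proved in \cite{MT,J}, and for the shadow system in \cite{LN}. The behaviour of attractors in the shadow limit was studied in \cite{HS,M06}. The results on asymptotic behaviour in \cite{KSY,ST}, and in \cite{SS} for borderline exponents, concern solutions which become homogeneous or whose activator dies out.

There is also an extensive theory near the patterns. Spiky steady states were constructed by Takagi \cite{Ta}, and their linear stability was analysed in \cite{W,NTY,IWW,M05}, among many other works. Chi, Kong and Wei \cite{CKW} have recently classified the spectral stability of the spike on the line for all exponents. Ni, Pol\'a\v cik and Yanagida \cite{NPY} proved for general shadow systems on an interval that a solution which is neither asymptotically homogeneous nor eventually monotone is unstable.

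These results do not say whether a solution with given initial data settles into a pattern. In particular they do not exclude persistent oscillations of large amplitude. There is no general principle that would do so. Scalar equations with a non-local term can have complicated dynamics \cite{FP}, and for $r=2$ and $p>5$ the spike itself can have an oscillatory instability \cite{CKW}.

We prove that for $\gamma\ge4/5$ and every $L$, all solutions of \eqref{NL} converge, and that beyond the Turing threshold a generic solution converges to a monotone pattern. We then prove the same for \eqref{GM} with large $D$ and small $\tau$, when $L/\pi$ is not an integer. To our knowledge this is the first convergence theorem for arbitrary data in the pattern-forming regime of the classical Gierer--Meinhardt models.

The proof for \eqref{NL} has three parts. A reflection argument of Chen and Matano \cite{CM} reduces each $\omega$-limit set to a set of monotone functions on a subinterval. Next, we introduce a functional $J$ and show that it decreases along monotone solutions in the region $\{J\le-1/2\}$. Finally, we consider the point of the limit set at which $\ol{u^2}$ is largest. There the solution satisfies a stationary equation up to a relative error of $1/5$. We show that, unless the solution is constant, this forces $J<-1/2$ whatever the length of the interval. The last two parts are the new ingredients.

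Section~\ref{sec:pre} contains notation, the steady states and two standard tools. The main results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:bounds}--\ref{sec:full}. Section~\ref{sec:concl} records what remains open.

\section{Preliminaries}\label{sec:pre}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the usual inner product and norm of $L^2(0,L)$, and $\|\cdot\|_b$ for the norm of $L^b(0,L)$. Initial data belong to the set $X_+$ of strictly positive functions in $C[0,L]$, with the uniform norm. The semiflow of \eqref{NL} is $S(t)$. A solution is \emph{complete} if it is defined for all $t\in\R$. The Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{t\partial_x^2}h\|_b\le C\bigl(1+t^{-\frac12(\frac1a-\frac1b)}\bigr)\|h\|_a\quad(a\le b),\qquad e^{\partial_x^2}h\ge c\|h\|_1\quad(h\ge0).
\end{equation}

Let $\kappa=2\gamma-1>0$. The substitution
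\[
w=\bigl(\,\ol{u^2}\,\bigr)^{-\gamma}u,\qquad u=\bigl(\,\ol{w^2}\,\bigr)^{-\gamma/\kappa}w
\]
is a diffeomorphism of $X_+$, and we use $u$ and $w$ as two coordinates for the same state. To a positive function $w\in C^2[0,L]$ satisfying the Neumann conditions we associate
\begin{equation}\label{not}
\begin{gathered}
M=\int w^2,\quad A=\int w_x^2,\quad B=\int w^3,\quad H=A+M,\quad \lambda=\frac BM,\\
f=w^2-\lambda w,\qquad \delta=\frac{\|f\|^2}{\lambda^2M},\\
g=w_{xx}-w+w^2,\qquad n=\frac{\ip gw}{M}=\frac{B-H}{M},\qquad g^\perp=g-nw .
\end{gathered}
\end{equation}
Both $f$ and $g^\perp$ are orthogonal to $w$. Since $(\log\ol{u^2})'=2n$, equation \eqref{NL} becomes
\begin{equation}\label{weq}
w_t=g-2\gamma nw=g^\perp-\kappa nw .
\end{equation}
Its steady states are the positive Neumann solutions of
\begin{equation}\label{stat}
W''-W+W^2=0 .
\end{equation}

The following function will be used both for \eqref{stat} and for approximate solutions of it:
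\begin{equation}\label{z}
z(y)=(y-1)\sqrt{\frac{2y+1}{3}},\qquad z'(y)=y\sqrt{\frac{3}{2y+1}},\qquad z(y)z'(y)=y^2-y .
\end{equation}
Both $z$ and $z'$ are increasing for $y>0$, and $-z(0)=z(3/2)=1/\sqrt3$.

\begin{lemma}\label{lem:R}
Let $R(t)$ be the length of $\{y>0:|z(y)|\le t\}$. Then $R'(0)=2$, $R''>0$ on $(0,1/\sqrt3)$, and $R(t)\le\frac{3\sqrt3}{2}t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $0\le\alpha\le\pi/3$, the points $y_\pm=\frac12+\cos(\frac\pi3\mp\alpha)$ satisfy $z(y_\pm)=\pm t$ with $t=\sin(3\alpha/2)/\sqrt3$. Hence $R(t)=\sqrt3\sin\alpha$ and $R'(t)=2\cos\alpha/\cos(3\alpha/2)$. The last expression has positive derivative for $0<\alpha<\pi/3$. Convexity and $R(1/\sqrt3)=3/2$ give the bound for $t\le1/\sqrt3$. For larger $t$ we have $R=z^{-1}$, and $z(y)/y$ increases for $y\ge3/2$.
\end{proof}

The next lemma is classical; see \cite{CS} for the monotonicity of the period.

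\begin{lemma}\label{lem:steady}
The positive Neumann solutions of \eqref{stat} are the constant $1$ and two solutions $W_k^\pm$ for each integer $k$ with $1\le k<L/\pi$. The function $W_k^\pm$ is symmetric about each point $jL/k$. On $(0,L/k)$ we have $\mp(W_k^\pm)'>0$. For $W=W_k^\pm$, the Neumann operator $\cL=\partial_x^2-1+2W$ is injective.
\end{lemma}

\begin{proof}
The quantity $\rho^2=z(W)^2+W'^2$ is constant. A non-constant positive Neumann solution lies on a periodic orbit with $0<\rho<1/\sqrt3$, whose half-period is
\[
T(\rho)=\int_0^{\rho}\frac{R'(t)\,dt}{\sqrt{\rho^2-t^2}}=\int_0^{\pi/2}R'(\rho\sin\theta)\,d\theta .
\]
Thus $T(0+)=\pi$ and $T'>0$. Also $T\to\infty$ as the orbits approach the homoclinic loop $\rho=1/\sqrt3$. The boundary conditions amount to $kT(\rho)=L$, which gives the list.

The solutions of $\cL\phi=0$ with $\phi'(0)=0$ are the multiples of $\partial_\rho W$. Differentiating $W'(kT(\rho);\rho)=0$ gives $(\partial_\rho W)'(L)=-kT'(\rho)W''(L)\ne0$.
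\end{proof}

Let $U_k^\pm$ be the steady states of \eqref{NL} corresponding to $W_k^\pm$, and put
\[
\E=\{1\}\cup\{U_k^\pm:1\le k<L/\pi\}.
\]
The two monotone patterns $U_1^\pm$ are mirror images of each other. For large $L$ they are boundary spikes, since $W_1^+$ tends to $\frac32\operatorname{sech}^2(x/2)$. The linearisation of \eqref{NL} at $1$ has eigenvalues $-\kappa$ and $1-(j\pi/L)^2$, $j\ge1$. So the constant state is Turing unstable exactly when $L>\pi$, and it is hyperbolic exactly when $L/\pi\notin\mathbb N$.

We extend Neumann solutions evenly to the circle $\T=\R/2L\mathbb Z$. The number of zeros of a function on $\T$ is denoted by $Z$.

\begin{lemma}[Angenent \cite{A}]\label{lem:zero}
Let $d\not\equiv0$ be a classical solution of $d_t=d_{xx}+c(x,t)d$ on $\T\times I$, where $I$ is an open interval and $c$ is locally bounded. Then $Z(d(t))$ is finite and non-increasing on $I$. If $d(t_0)$ has a multiple zero, then $Z(d(t_1))>Z(d(t_2))$ whenever $t_1<t_0<t_2$.
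\end{lemma}

The non-local factor in \eqref{NL} depends only on $t$. Hence the lemma applies to $u_x$ and to the reflection differences
\[
d_a[u](x,t)=u(2a-x,t)-u(x,t),\qquad a\in\T .
\]
Note that $d_a[u]$ vanishes at $x=a$, and that this zero is multiple exactly when $u_x(a,t)=0$.

A non-empty compact set $\Lambda$ with $S(t)\Lambda=\Lambda$ for all $t\ge0$ is called \emph{chain transitive} if the following holds. For all $a,b\in\Lambda$ and $\eta,T>0$ there are points $a=a_0,\dots,a_m=b$ in $\Lambda$ and times $t_i\in[T,2T]$ such that $\|S(t_i)a_i-a_{i+1}\|_\infty<\eta$. For any semiflow, the $\omega$-limit set of a precompact orbit is chain transitive \cite{HSZ}. So is the closure of a homoclinic orbit. We use one property of such sets.

\begin{lemma}\label{lem:trap}
Let $\Lambda$ be chain transitive and let $O\subset\Lambda$ be non-empty and relatively open. If, for some $T>0$, $S(t)$ maps the closure of $O$ into $O$ for all $t\in[T,2T]$, then $O=\Lambda$.
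\end{lemma}

\begin{proof}
The union of these images is a compact subset of $O$. Hence a chain that starts in $O$ cannot leave $O$ when $\eta$ is small.
\end{proof}

\section{Main Results}\label{sec:main}

We begin with bounds from above and below which are uniform in the shadow limit. They hold in the whole Turing range.

\begin{theorem}\label{thm:bounds}
Let $\gamma>1/2$ and $L>0$. There is $C_0=C_0(L,q,s)$ such that, for $1\le D\le\infty$ and $0<\tau\le1/4$, every solution of \eqref{GM} is global and satisfies
\begin{equation}\label{box}
C_0^{-1}\le u,v\le C_0
\end{equation}
for all large $t$. The same holds for \eqref{NL}, with $v^{s+1}=\ol{u^2}$.
\end{theorem}

By parabolic regularity, orbits are therefore precompact in $C^2[0,L]$ for $t\ge1$. The next two theorems describe the dynamics of the non-local equation.

\begin{theorem}\label{thm:conv}
Let $\gamma\ge4/5$ and $L>0$. Every solution of \eqref{NL} converges in $C^2[0,L]$, as $t\to\infty$, to an element of $\E$. In particular, if $L\le\pi$ then every solution converges to $1$.
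\end{theorem}

\begin{theorem}\label{thm:sel}
Let $\gamma\ge4/5$ and $L>\pi$. Then $U_1^+$ and $U_1^-$ are linearly stable, and every other steady state of \eqref{NL} is linearly unstable. The initial data whose solutions converge to $U_1^+$ or $U_1^-$ form an open dense subset of $X_+$. This subset contains every non-constant monotone function in $X_+$.
\end{theorem}

\begin{rem}
Thus Turing's linear criterion is also the exact nonlinear one. A tissue of length at most $\pi$ loses any pattern imposed on it, however large. A longer tissue generically develops exactly one head, at one of its ends, however many modes of the uniform state are unstable.
\end{rem}

Our last result shows that the non-local equation governs the full system for all time.

\begin{theorem}\label{thm:full}
Let $\gamma\ge4/5$ and $L/\pi\notin\mathbb N$. There are $D_0,\tau_0>0$, depending only on $L,q,s$, such that the following hold for $D_0\le D\le\infty$ and $0<\tau\le\tau_0$.
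\begin{enumerate}
\item[(i)] System \eqref{GM} has exactly $2\lfloor L/\pi\rfloor+1$ positive steady states. As $D\to\infty$, their first components converge in $C^2[0,L]$ to the distinct elements of $\E$.
\item[(ii)] Every solution of \eqref{GM} converges to one of these steady states.
\item[(iii)] If $L>\pi$, exactly two of them are stable. They have strictly monotone first components, and together they attract an open dense set of initial data.
\end{enumerate}
\end{theorem}

\begin{rem}
The thresholds $D_0$ and $\tau_0$ do not depend on the initial data. Some restriction on each parameter is needed. For $(2,1,2,0)$ and $\tau=1$ the kinetic system has periodic orbits \cite{NST}, so (ii) fails. For smaller $D$ there are stable patterns with several spikes \cite{IWW}, so (iii) fails.
\end{rem}

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

Put $V=u/v^q$ and $m(t)=\int u$, so that $u_t=u_{xx}-u+Vu$. We treat \eqref{NL} as the case $D=\infty$, $\tau=0$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $L,q,s$.

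\smallskip\noindent\emph{Step 1: smoothing and global existence.}
Suppose that $v\ge c_1>0$ on the part of $[t,t+1]$ where the solution exists. In this step $C$ may depend on $c_1$. As in \cite{MT}, we multiply the second equation by $v^{-a-1}$, where $a=2q-s-1>0$. This gives
\[
\|V\|^2\le\int v^{-a}-\frac\tau a\,\frac{d}{dt}\int v^{-a} .
\]
Hence the time integral of $\|V\|^2$ over this interval is at most $C$.

Let $N_2=m(t)$ and $N_\infty=\|u(t)\|$. Duhamel's formula, \eqref{heat} and the Cauchy--Schwarz inequality give, for $b\in\{2,\infty\}$ and $t<t'\le t+1$,
\[
\|u(t')\|_b^2\le C(t'-t)^{-1/2}N_b^2+C\int_t^{t'}(t'-\sigma)^{-1/2}\|u(\sigma)\|_b^2\,d\sigma .
\]
By the singular Gronwall lemma \cite[Lemma 7.1.1]{H}, $\|u(t')\|_b\le C(t'-t)^{-1/4}N_b$. Using this with $b=2$ and then with $b=\infty$ on two consecutive half intervals, we obtain
\begin{equation}\label{smooth}
\|u(t+1)\|_\infty\le Cm(t).
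\end{equation}
Since $u\ge e^{-t}\min u_0$, comparison bounds $v$ from below on bounded time intervals. The estimates above then bound $u$ from above on such intervals, and comparison bounds $v$ from above. So the solution is global.

\smallskip\noindent\emph{Step 2: a lower bound for the mass.}
Let $\tilde u=e^tu$ and $y=e^tm$. Then $\tilde u_t=\tilde u_{xx}+V\tilde u$ and $y'=\|V\tilde u\|_1\ge0$. For $t\ge2$ and $t-1\le t'\le t$, \eqref{heat} gives
\[
\|\tilde u(t')\|\le Cy(t-2)+C\int_{t-2}^{t'}(t'-\sigma)^{-1/4}y'(\sigma)\,d\sigma .
\]
Young's convolution inequality yields
\begin{equation}\label{window}
\int_{t-1}^t\|\tilde u\|^2\,dt'\le Cy(t)^2,\qquad t\ge2 .
\end{equation}

Let $Y=e^{2t}v^{s+1}$. If $\tau>0$, then $s\ge0$ and $\tau\le1/4$ imply
\[
\tau Y_t\le DY_{xx}-\tfrac12Y+(s+1)\tilde u^2 ,
\]
where the spatial mean is taken if $D=\infty$. Since $D\ge1$, it follows that
\[
\|Y(t)\|_\infty\le e^{-\frac{t-1}{2\tau}}\|Y(1)\|_\infty+C\int_0^{(t-1)/\tau}e^{-\sigma/2}(1+\sigma^{-1/2})\|\tilde u(t-\tau\sigma)\|^2\,d\sigma .
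\]
We integrate over $[t-1,t]$ and use \eqref{window} and the monotonicity of $y$. The first term tends to zero, while $y\ge y(0)>0$. Hence, for all large $t$,
\begin{equation}\label{vint}
\int_{t-1}^t\|v\|_\infty^{s+1}\,dt'\le Cm(t)^2 .
\end{equation}
For $\tau=0$ this follows directly from \eqref{window}.

By the Cauchy--Schwarz inequality, $y'\ge L^{-1}e^{-t}y^2\|v\|_\infty^{-q}$. Integration, Jensen's inequality and \eqref{vint} give
\[
\frac1{y(t-1)}\ge ce^{-t}\int_{t-1}^t\|v\|_\infty^{-q}\,dt'\ge ce^{-t}m(t)^{-2\gamma}.
\]
Thus $m(t)^{2\gamma}\ge c\,m(t-1)$ for all large $t$. Since $2\gamma>1$, iteration shows that $m(t)\ge c$ for all large $t$.

\smallskip\noindent\emph{Step 3: pointwise bounds.}
All statements in this step are for large $t$. By \eqref{heat}, $u(x,t)\ge c\,m(t-1)\ge c$, and so $v\ge c$ by comparison. Hence \eqref{smooth} holds with a constant depending only on $L,q,s$. Together with $m'\ge-m$, these inequalities give
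\[
c\,m(t)\le u(x,t')\le Cm(t)\qquad\text{for }t-1\le t'\le t .
\]
Comparison on $[t-1,t]$ now yields $v(x,t)^{s+1}\ge c\,m(t)^2$. Therefore $m'\le-m+Cm^{2-2\gamma}$. As $2-2\gamma<1$, we obtain $m\le C$, then $u\le C$, and finally $v\le C$. \qed

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

From now on $\gamma\ge4/5$, that is, $\kappa\ge3/5$.

The function $-g$ is the $L^2$ gradient of the energy $H/2-B/3$. By \eqref{weq}, the flow descends this energy in the directions orthogonal to $w$ and ascends it in the direction of $w$. Similar structures occur in skew-gradient systems \cite{Y} and in descent--ascent methods for minimax problems. For the latter, Lyapunov functions are built from the energy and its partial maximum \cite{YKH}. This idea suggested the functional
\[
J(w)=\frac{H-2B}{B^{4/3}} .
\]

\begin{lemma}\label{lem:J}
Along solutions of \eqref{weq},
\begin{equation}\label{dJ}
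B^{4/3}\frac{dJ}{dt}=-2\Bigl(\|g^\perp\|^2-\frac{2n}{\lambda}\ip f{g^\perp}+\kappa Mn^2\Bigr).
\end{equation}
In particular, $dJ/dt<0$ wherever $\delta<\kappa$ and $g\ne0$.
\end{lemma}

\begin{proof}
Differentiation gives
\[
B^{4/3}J'(w)\phi=-2\ip g\phi+4\frac{B-H}{B}\ip{w^2}\phi=-2\ip g\phi+\frac{4n}{\lambda}\ip{w^2}\phi .
\]
For $\phi=g^\perp-\kappa nw$ we have $\ip g\phi=\|g^\perp\|^2-\kappa Mn^2$ and $\ip{w^2}\phi=\ip f{g^\perp}-\kappa nB$. This proves \eqref{dJ}. The last assertion follows from $|\ip f{g^\perp}|\le\lambda\sqrt{\delta M}\,\|g^\perp\|$.
\end{proof}

\begin{lemma}\label{lem:delta}
If $w$ is positive and non-increasing and $J(w)\le-1/2$, then $\delta<3/5$.
\end{lemma}

\begin{proof}
The hypothesis gives $HB^{-2/3}\le2B^{1/3}-\frac12B^{2/3}\le2$, so $H^3\le8B^2$. Since $AM^5\le5^5H^6/6^6$, we obtain
\begin{equation}\label{Theta}
\Theta:=\frac52\,\frac{\sqrt{AB}}{\lambda^{5/2}}=\frac52\,\frac{\sqrt{AM^5}}{B^2}\le\frac{20\cdot5^{5/2}}{216}<5.18 .
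\end{equation}
Put $y_0=w(L)/\lambda$ and $y_1=w(0)/\lambda$. With respect to the probability measure $w^2dx/M$, the function $w/\lambda$ has mean $1$ and variance $\delta$. Hence $y_0\le1\le y_1$. Averaging $(w/\lambda-y_0)(y_1-w/\lambda)\ge0$ gives
\[
\delta\le(1-y_0)(y_1-1).
\]
Moreover,
\[
y_1^{5/2}-y_0^{5/2}=\frac52\lambda^{-5/2}\int w^{3/2}|w_x|\le\Theta ,
\]
so $y_1<6.18^{2/5}<2.08$.

Suppose that $\delta\ge3/5$. Then $y_0\le4/9$. Let $b(x)=B^{-1}\int_0^xw^3$. We have $1+\delta=\int(w/\lambda)b'\,dx$ and $\int w^3b^2=B/3$. Jensen's inequality, integration by parts and the Cauchy--Schwarz inequality give
\[
(1+\delta)^{5/2}\le\int\Bigl(\frac w\lambda\Bigr)^{5/2}b'
=y_0^{5/2}+\frac52\lambda^{-5/2}\int w^{3/2}|w_x|\,b
\le\frac{32}{243}+\frac{\Theta}{\sqrt3}<3.13 .
\]
This contradicts $(8/5)^{5/2}>3.23$.
\end{proof}

The next estimate is the core of the proof. Its constant does not depend on $L$.

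\begin{lemma}\label{lem:key}
Let $w\in C^2[0,L]$ be positive, non-increasing and non-constant, with $w_x(0)=w_x(L)=0$. If
\begin{equation}\label{ext}
n=0\qquad\text{and}\qquad2\|g\|^2+\ip fg\le0,
\end{equation}
then $B<8$. Consequently $J(w)=-B^{-1/3}<-1/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.}
Conditions \eqref{ext} say that $g+f/4$ is orthogonal to $w$ and that $\|g+f/4\|\le\|f\|/4$. Put $c=(4+\lambda)/5$ and write $w(x)=c\,\phi(\sqrt{5c/4}\,x)$. Then $\phi$ is defined on an interval $[0,\ell]$, and at corresponding points
\[
g+\frac f4=\frac{5c^2}{4}\,e,\qquad\text{where}\quad e=\phi''-\phi+\phi^2 .
\]
In the rest of the proof, $M$, $A$ and $f$ denote the quantities \eqref{not} formed with $\phi$, and integrals are over $(0,\ell)$. We have
\begin{equation}\label{approx}
\ip e\phi=0,\qquad\|e\|\le\tfrac15\|f\| .
\end{equation}
Let $\mu=A/M>0$. The first relation gives $\int\phi^3=(1+\mu)M$, so $f=\phi^2-(1+\mu)\phi$. It also gives $5c-4=\lambda(w)=c(1+\mu)$, that is, $c=(1-\mu/4)^{-1}$. Therefore
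\begin{equation}\label{Bw}
B(w)=\frac2{\sqrt5}\Bigl(1-\frac\mu4\Bigr)^{-5/2}(1+\mu)M .
\end{equation}
We need to bound $\mu$ and $M$.

\smallskip\noindent\emph{Step 2: two integral identities.}
Let $\psi=-\phi'\ge0$ and $j=\psi^2/\phi-\mu\phi$, so that $\ip j\phi=0$. We test $e$ with $\phi^2$ and with $\psi^2/\phi$; the second multiplier is of the type used by Gidas and Spruck \cite{GS}. Put $I=\int\phi\psi^2$. We have
\begin{gather*}
\int\phi^4=\|f\|^2+(1+\mu)^2M,\qquad I=\ip jf+(1+\mu)A,\\
3\int\frac{\phi''\psi^2}{\phi}=\int\frac{\psi^4}{\phi^2}=\|j\|^2+\mu A .
\end{gather*}
Hence the two tests give
\[
\ip ef=-2I+\|f\|^2+(1+\mu)A,\qquad \ip ej=\tfrac13\bigl(\|j\|^2+\mu A\bigr)+I-A .
\]
Eliminating $I$, we find
\begin{align}
(1+\mu)A&=\ip f{f-e}-2\ip jf,\label{id1}\\
\frac{3-5\mu}{6}A&=\tfrac12\ip f{f-e}+\tfrac13\|j\|^2-\ip ej .\label{id2}
\end{align}
Subtract $t$ times \eqref{id1} from \eqref{id2}, complete the square in $j$, and use \eqref{approx}. The result is
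\begin{align*}
\Bigl(\frac{3-5\mu}{6}-t(1+\mu)\Bigr)A
&\ge\Bigl(\frac12-t\Bigr)\ip f{f-e}-\frac34\|2tf-e\|^2\\
&\ge\Bigl(\frac12-t-3t^2-\frac15\Bigl|4t-\frac12\Bigr|-\frac3{100}\Bigr)\|f\|^2 .
\end{align*}
For $t=2/9$ the last bracket is $\frac7{54}-\frac7{90}-\frac3{100}>0$, and the left side is $(5-19\mu)A/18$. For $t=1/8$ the bracket is $0.298125$, and the left side is $(9-23\mu)A/24$. Using \eqref{approx} again, we conclude that
\begin{equation}\label{mueps}
0<\mu\le\frac5{19},\qquad\|e\|\le\varepsilon\sqrt A,\quad\text{where}\quad\varepsilon=\sqrt{\frac{9-23\mu}{178}}<0.225 .
\end{equation}

\smallskip\noindent\emph{Step 3: the phase curve stays away from the centre.}
With $z$ as in \eqref{z}, put $\zeta=z(\phi)$, $\chi=z'(\phi)$ and $\rho=(\zeta^2+\psi^2)^{1/2}$. Then
\[
\zeta'=-\chi\psi,\qquad\psi'=\chi\zeta-e,\qquad(\rho^2)'=-2e\psi .
\]
Let $\rho_0$ and $\rho_1$ be the minimum and maximum of $\rho$. By \eqref{mueps}, $\rho_1^2-\rho_0^2\le2\varepsilon A$. Because $\phi$ is monotone, Lemma~\ref{lem:R} gives
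\[
A=\int\psi\,|\phi'|\,dx\le\int_0^\infty\bigl(\rho_1^2-z(y)^2\bigr)_+^{1/2}dy
=\int_0^{\rho_1}R\Bigl(\sqrt{\rho_1^2-t^2}\Bigr)dt\le\frac{3\sqrt3\,\pi}{8}\rho_1^2 .
\]
Since $8/(3\sqrt3\,\pi)>0.49$, it follows that $\rho_0^2\ge(0.49-2\varepsilon)A>0$. Thus
\begin{equation}\label{beta}
\frac{\|e\|}{\rho_0}\le\beta:=\frac{\varepsilon}{\sqrt{0.49-2\varepsilon}} .
\end{equation}

\smallskip\noindent\emph{Step 4: the phase curve makes at most half a turn.}
Write $(\zeta,\psi)=\rho(\cos\theta,\sin\theta)$. As $\psi\ge0$, we may take $0\le\theta\le\pi$. Then $\theta'=\chi-e\cos\theta/\rho$.

The function $G=\min\{\chi,1\}$ is non-increasing in $x$, so integration by parts gives $\int G\theta'\le\pi G(0)\le\pi$. Put $X=\int G\chi$. Since $G^2\le G\chi$, \eqref{beta} yields
\begin{equation}\label{X}
X\le\pi+\beta\sqrt X,\qquad\text{that is,}\qquad X\le\Bigl(\frac\beta2+\sqrt{\frac{\beta^2}4+\pi}\Bigr)^2 .
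\end{equation}

To compare $X$ with $M$ we use
\begin{equation}\label{minor}
\min\{z'(y)^2,z'(y)\}\ge\frac{y^2(20-9y)}{12},\qquad y>0 .
\end{equation}
Only $y<20/9$ needs checking. There \eqref{minor} is equivalent to the two inequalities
\[
(2y+1)(20-9y)\le36,\qquad y^2(2y+1)(20-9y)^2\le432 .
\]
The first holds because $18y^2-31y+16$ has negative discriminant. For the second, apply the arithmetic--geometric mean inequality to the five numbers $\frac{20}3y$, $\frac{20}3y$, $\frac73(2y+1)$, $20-9y$, $20-9y$, whose sum is $\frac{127}3$. This bounds the left side by $\frac{27}{2800}(\frac{127}{15})^5<420$.

Integrating \eqref{minor} with $y=\phi(x)$ gives $X\ge(11-9\mu)M/12$. By \eqref{Bw},
\[
B(w)\le\Gamma(\mu)X,\qquad\Gamma(\mu)=\frac{24}{\sqrt5}\Bigl(1-\frac\mu4\Bigr)^{-5/2}\frac{1+\mu}{11-9\mu}.
\]
The function $\Gamma$ increases with $\mu$, whereas $\varepsilon$ and $\beta$ decrease. Evaluating \eqref{mueps}--\eqref{X} and $\Gamma$ at the end points of two ranges gives the following upper bounds.
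\[
\begin{array}{c|ccccc}
 &\varepsilon&\beta&X&\Gamma&B(w)\\ \hline
0<\mu\le1/8&0.225&1.125&5.9&1.33&7.85\\
1/8\le\mu\le5/19&0.186&0.55&4.28&1.865&7.99
\end{array}
\]
In both cases $B(w)<8$.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $L>0$, and let $\Lambda\subset X_+$ be a chain transitive set of \eqref{NL} which consists of non-increasing functions. Then $\Lambda$ is a single steady state.
\end{proposition}

\begin{proof}
Every point of $\Lambda$ lies on a complete solution in $\Lambda$. By parabolic regularity, $\Lambda$ is compact in $C^2[0,L]$. Choose $w_*\in\Lambda$ at which $M=L(\ol{u^2})^{-\kappa}$ is smallest. By \eqref{weq},
\[
M'=-2\kappa(B-H),\qquad(B-H)'=\ip{2g+w^2}{w_t}.
\]
At $w_*$ we have $M'=0$ and $M''\ge0$. Hence $n=0$ and $w_t=g$ there, and \eqref{ext} holds.

Suppose first that $w_*$ is constant. Then $n=0$ gives $w_*=1$, so $P:=\ol{u^2}\le1$ on $\Lambda$. The mean of $u$ satisfies $\ol u'=-\ol u+P^{1-\gamma}$. At a minimum point of $\ol u$ on $\Lambda$ we therefore have $P^{2-2\gamma}=\ol u^2\le P$. This forces $P=1$ and $\ol u=1$ at that point. Thus $1\le\ol u^2\le\ol{u^2}\le1$ throughout $\Lambda$, and $\Lambda=\{1\}$.

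Suppose now that $w_*$ is not constant. By Lemma~\ref{lem:key}, $J_0=\min_\Lambda J<-1/2$. Take any $J_1\in(J_0,-1/2)$ which is not a value of $J$ on the finite set $\E$. By Lemmas~\ref{lem:J} and~\ref{lem:delta}, $S(t)$ maps $\Lambda\cap\{J\le J_1\}$ into $\Lambda\cap\{J<J_1\}$ for every $t>0$. Lemma~\ref{lem:trap} shows that $J<J_1$ on all of $\Lambda$.

Letting $J_1\downarrow J_0$, we see that $J=J_0$ on $\Lambda$. By Lemmas~\ref{lem:J} and~\ref{lem:delta} again, $\Lambda\subset\E$. A finite chain transitive set of steady states is a single point, by Lemma~\ref{lem:trap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\omega$ be the $\omega$-limit set of a solution $u$. If $\omega$ consists of constants, Proposition~\ref{prop:mono} applies directly. Otherwise we use the argument of \cite{CM}. By Lemma~\ref{lem:zero}, for all large $t$ the function $u_x(\cdot,t)$ has a fixed number $2k$ of zeros on $\T$, all simple. In particular $u_{xx}(0,t)$ has a fixed sign for large $t$.

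Let $\varphi\in\omega$ be non-constant. There is a complete solution $\hat u$ with $\hat u(0)=\varphi$ which is a limit, in $C^2(\T)$ for each $t$, of translates $u(t+t_i)$ with $t_i\to\infty$. Outside a discrete set of times, $\hat u_x(t)$ has only simple zeros, and then $Z(\hat u_x(t))=2k$. So this zero number never drops. Hence $\varphi'$ has exactly $2k$ zeros, all simple. The same reasoning applied to $d_a$ shows that $d_a[\varphi]$ either vanishes identically or has only simple zeros.

It follows that $\varphi$ is symmetric about each of its critical points. These points are therefore equally spaced, so they are the points $jL/k$. Thus $\varphi$ is monotone on $(0,L/k)$. The direction is determined by the eventual sign of $u_{xx}(0,t)$, so it is the same for all non-constant $\varphi\in\omega$.

By symmetry, the means over $(0,L)$ and $(0,L/k)$ agree for the functions in $\omega$ and for their squares. Hence the restrictions to $(0,L/k)$ form a chain transitive set for \eqref{NL} on that interval. After a reflection if necessary, they are all non-increasing. Proposition~\ref{prop:mono} shows that $\omega$ is a single steady state.
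\end{proof}

\section{Proof of Theorem \ref{thm:sel}}\label{sec:sel}

The instability of non-monotone steady states is known \cite{NPY}. It follows here, together with hyperbolicity, from the second variation of $J$.

\begin{lemma}\label{lem:hyp}
Every $U_k^\pm$ is hyperbolic. For $k\ge2$ it is linearly unstable.
\end{lemma}

\begin{proof}
Let $W=W_k^\pm$. On $(0,L/k)$ it is monotone and satisfies \eqref{ext} with $g=0$. Lemmas~\ref{lem:key} and~\ref{lem:delta} give $\delta<\kappa$ on that interval, and $\delta$ has the same value on $(0,L)$.

Write $\cL\phi=h+\nu W$ with $\ip hW=0$. The linearisation of \eqref{weq} at $W$ is $\phi_t=h-\kappa\nu W$. Since $\cL W=W^2$, we have $\ip{W^2}\phi=\nu M$. Define
\[
Q(\phi)=-\ip{\cL\phi}\phi+\frac2B\ip{W^2}\phi^2 .
\]
The computation in Lemma~\ref{lem:J} gives
\[
\frac{dQ}{dt}=-2\Bigl(\|h\|^2-\frac{2\nu}\lambda\ip fh+\kappa M\nu^2\Bigr)\le-c\|\cL\phi\|^2
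\]
for some $c>0$. As $\cL$ is injective, the linearised equation has no non-zero stationary or periodic solution. Its generator has compact resolvent, so $W$ is hyperbolic.

If $k\ge2$, then $W'$ is a Dirichlet eigenfunction of $\cL$ with eigenvalue $0$, and it changes sign. Hence $\cL$ has at least two positive Neumann eigenvalues. A non-zero combination $\phi$ of their eigenfunctions is orthogonal to $W^2$, and then $Q(\phi)<0$. Since $Q$ is non-increasing, the linearised solution starting from $\phi$ does not decay. By hyperbolicity there is an eigenvalue with positive real part.
\end{proof}

We also need a standard fact, which we state for both problems.

\begin{lemma}\label{lem:meagre}
Consider \eqref{NL}, or \eqref{GM} with parameters as in Theorem~\ref{thm:bounds}. The initial data whose solutions converge to a given linearly unstable steady state form a meagre set.
\end{lemma}

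\begin{proof}
Let $F$ be the time-one map. Its derivative at the steady state is compact. Split each vector as $d=d_u+d_c$, according to the parts of the spectrum outside and inside the closed unit disc, and use adapted norms. For the difference of two orbits in a small closed ball $\mathcal B$ about the steady state, the inequality $|d_u|>|d_c|$ is preserved and forces $|d_u|$ to grow geometrically. So two orbits which stay in $\mathcal B$ forever satisfy $|d_u|\le|d_c|$.

The data in question lie in the union of the closed sets
\[
K_m=\{a:F^ia\in\mathcal B\text{ for all }i\ge m\},\qquad m\ge1.
\]
If $a$ were an interior point of $K_m$, the range of $(F^m)'(a)$ would lie in the proper closed cone $\{|d_u|\le|d_c|\}$. But this range is dense, by backward uniqueness for the adjoint linearised equation; see \cite[\S7.3]{H}. Backward uniqueness applies because the principal part is self-adjoint and the other terms are bounded operators on $L^2$. Hence each $K_m$ is nowhere dense.
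\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sel}]
Since $L>\pi$, the constant state is linearly unstable. So is $U_k^\pm$ for $k\ge2$. If the mirror images $U_1^\pm$ were also unstable, Theorem~\ref{thm:conv} and Lemma~\ref{lem:meagre} would make $X_+$ meagre, contrary to Baire's theorem. Being hyperbolic, $U_1^\pm$ are therefore linearly stable. The union of their basins is open and has meagre complement, so it is dense.

Finally, let $u_0$ be non-increasing and non-constant. By the maximum principle, $u_x<0$ in $(0,L)$ for $t>0$. So the limit of $u$ is $1$ or $U_1^+$. We have $(u_x)_t=(u_x)_{xx}+(2w-1)u_x$. If the limit were $1$, the positive quantity $I(t)=-\int u_x\sin(\pi x/L)\,dx$ would satisfy
\[
I'\ge\bigl(1-\pi^2/L^2-o(1)\bigr)I .
\]
Then $I$ would be unbounded, which is impossible. Non-decreasing data are treated by reflection.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

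Convergence of all solutions need not survive a perturbation, because a cycle of connecting orbits can give rise to oscillations. We first exclude such cycles for \eqref{NL}. Throughout this section $L/\pi\notin\mathbb N$, so all elements of $\E$ are hyperbolic. A \emph{connection} is a non-stationary complete solution which converges to steady states as $t\to\pm\infty$.

\begin{lemma}\label{lem:cycle}
No connection of \eqref{NL} ends at $1$. A connection from one of $U_k^\pm$ to one of $U_j^\pm$ has $j<k$.
\end{lemma}

\begin{proof}
Let $u$ be a connection. The equation $u'=-u+u^{2-2\gamma}$ has no connections, so $\phi=u_x\not\equiv0$. Let $2k_\pm$ be the limits of $Z(\phi(t))$ as $t\to\pm\infty$, so that $k_+\le k_-$. If $u$ tends to one of $U_k^\pm$ at one end, then the corresponding limit is $2k$.

Suppose that $u$ tends to $1$ at one end. The function $\phi$ satisfies $\phi_t=\phi_{xx}+\phi+h\phi$ with Dirichlet conditions, where $h=2(w-1)$. By hyperbolicity, $h$ decays exponentially at that end. Put $\hat\phi=\phi/\|\phi\|$ and $\nu=\|\hat\phi_x\|^2$. Then
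\[
\nu'\le-\|\hat\phi_{xx}+\nu\hat\phi\|^2+\|h\|_\infty^2,\qquad(\log\|\phi\|)'=1-\nu+o(1).
\]
Hence $\nu$ has a limit at that end, and the limit is finite if the end is $+\infty$. Because $\phi\to0$, the limit is at least $1$ if the end is $+\infty$, and at most $1$ if it is $-\infty$. In either case $\|\hat\phi_{xx}+\nu\hat\phi\|\to0$ along a sequence of times. Along a subsequence, $\hat\phi$ converges in $C^1$ to a multiple of some $\sin(i\pi x/L)$, where $(i\pi/L)^2$ is the limit of $\nu$. It follows that $k_+>L/\pi$ if $u$ ends at $1$, and $k_-<L/\pi$ if $u$ starts at $1$.

Thus $k_-<L/\pi$ for every connection, and so no connection ends at $1$.

It remains to exclude $j=k$. In that case $Z(u_x(t))=2k$ for all $t$, and all zeros of $u_x$ are simple. So $u_{xx}(0,t)$ keeps its sign, and $u$ has the same limit $U$ at both ends. Let $a\notin(L/k)\mathbb Z$. Then $d_a[U]$ is a non-zero solution of a linear second-order ordinary differential equation, so its zeros are simple. Hence $Z(d_a[u](t))$ has the same value at both ends and is constant. This gives $u_x(a,t)\ne0$ for all $t$.

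The $2k$ zeros of $u_x$ are therefore the points $iL/k$ at all times. By Lemma~\ref{lem:zero}, $u$ is symmetric about these points. Its restriction to $(0,L/k)$ is then a monotone homoclinic solution of \eqref{NL} on that interval. This contradicts Proposition~\ref{prop:mono}.
\end{proof}

The next argument is standard for flows without cycles; compare \cite{HSZ}.

\begin{proposition}\label{prop:chain}
Every chain transitive set $\Lambda\subset X_+$ of \eqref{NL} is a single steady state.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:conv} and Lemma~\ref{lem:cycle}, there is $U\in\Lambda\cap\E$ from which no connection in $\Lambda$ starts. By hyperbolicity, a solution which stays in a small closed ball $\mathcal B$ about $U$ for all $t\le0$ tends to $U$ as $t\to-\infty$. By Theorem~\ref{thm:conv} it also converges as $t\to+\infty$. If it lies in $\Lambda$, it must therefore equal $U$.

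It follows that $U$ is Lyapunov stable within $\Lambda$. Otherwise, orbits in $\Lambda$ starting closer and closer to $U$ would reach a fixed small sphere about $U$. Translating their first hitting times to $0$ and passing to the limit would give a non-stationary solution of the kind just excluded.

Now let $O$ be the intersection of $\Lambda$ with an open ball about $U$, so small that orbits from the closure of $O$ stay in $\mathcal B$. If $a_i$ lies in this closure and $t_i\to\infty$, every limit of $S(t_i)a_i$ has a backward orbit in $\Lambda\cap\mathcal B$, and so equals $U$. Thus $S(t)$ maps the closure of $O$ into $O$ for all large $t$. By Lemma~\ref{lem:trap}, $O=\Lambda$. Since the ball can be arbitrarily small, $\Lambda=\{U\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
It suffices to prove the assertions for large $i$ along an arbitrary sequence $(D_i,\tau_i)\to(\infty,0)$. When $D_i=\infty$, every equation for a second component is understood as its spatial mean. For $U\in\E$ put $\xi_U=(\ol{U^2})^{1/(s+1)}$.

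\smallskip\noindent\emph{Step 1: construction of steady states.}
Write $v=\xi+\tilde v$, where $\xi$ is constant and $\tilde v$ has mean zero. Let $G=-v+u^2/v^s$. The stationary problem is
\[
u_{xx}-u+u^2/v^q=0,\qquad\tilde v_{xx}+D^{-1}(G-\ol G)=0,\qquad\ol G=0 .
\]
At $D^{-1}=0$ it has the solution $(u,\tilde v,\xi)=(U,0,\xi_U)$. The linearisation there is invertible, because $\partial_\xi\ol G=-(s+1)$ and $U$ is hyperbolic. The implicit function theorem gives steady states $E_i(U)$ which converge to $(U,\xi_U)$ in $C^2$. For $U=U_1^\pm$ their first components are strictly monotone, since $U'\ne0$ in $(0,L)$ and $U''\ne0$ at the end points.

\smallskip\noindent\emph{Step 2: the inhibitor follows the activator.}
Let $(u_i,v_i)$ be any complete solutions satisfying \eqref{box}. By parabolic regularity, the functions $u_i$ are uniformly H\"older continuous on $[0,L]\times\R$. We have $\tau_i\partial_tv_i-D_i\partial_x^2v_i=O(1)$, and the heat semigroup decays exponentially on functions of mean zero. Hence $v_i-\ol{v_i}=O(1/D_i)$. Taking means, we find that $Y_i=(\ol{v_i})^{s+1}$ satisfies
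\[
\frac{\tau_i}{s+1}Y_i'=-Y_i+\ol{u_i^2}+O(1/D_i).
\]
Since $\tau_i\to0$ and the functions $\ol{u_i^2}$ are equicontinuous,
\begin{equation}\label{slave}
v_i^{s+1}-\ol{u_i^2}\to0\quad\text{uniformly on }[0,L]\times\R .
\end{equation}
By Gronwall's inequality, for each $T>0$,
\begin{equation}\label{shadow}
\sup_{t\in\R}\ \sup_{0\le t'\le2T}\|u_i(t+t')-S(t')u_i(t)\|_\infty\to0 .
\end{equation}
Both limits are uniform over all such complete solutions.

\smallskip\noindent\emph{Step 3: local uniqueness.}
Suppose in addition that $u_i\to U\in\E$ uniformly on $[0,L]\times\R$. We claim that $(u_i,v_i)\equiv E_i(U)$ for large $i$.

By \eqref{slave}, $v_i\to\xi_U$ uniformly. The difference $(a,b)=(u_i,v_i)-E_i(U)$ solves
\begin{equation}\label{lin}
a_t=a_{xx}-a+c_1a-c_2b,\qquad\tau_ib_t=D_ib_{xx}-(1+c_4)b+c_3a .
\end{equation}
Here $c_4\ge0$, and the coefficients $c_1,\dots,c_4$ converge uniformly to
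\[
c_1^*=2U\xi_U^{-q},\quad c_2^*=qU^2\xi_U^{-q-1},\quad c_3^*=2U\xi_U^{-s},\quad c_4^*=sU^2\xi_U^{-s-1}.
\]
Note that $\ol{c_4^*}=s$. The maximum principle gives $\sup|b|\le C\sup|a|$, with suprema over $[0,L]\times\R$.

If the claim fails along a subsequence, normalise so that $\sup|a|=1$, and translate time so that $\|a(0)\|_\infty\ge1/2$. The argument of Step~2, applied to \eqref{lin}, shows that $b-\cR a\to0$ uniformly, where $\cR a=\ol{c_3^*a}/(s+1)$. A subsequence of the functions $a$ therefore converges to a non-zero bounded complete solution of
\begin{equation}\label{linlim}
a_t=a_{xx}-a+c_1^*a-c_2^*\cR a .
\end{equation}
This is the linearisation of \eqref{NL} at $U$, so we have contradicted hyperbolicity.

\smallskip\noindent\emph{Step 4: convergence.}
Let $\omega_i$ be the $\omega$-limit set of an arbitrary solution with parameters $(D_i,\tau_i)$. By Theorem~\ref{thm:bounds}, it is a union of complete orbits satisfying \eqref{box}. Its projection $\Lambda_i$ onto the first component lies in a compact subset of $X_+$ which is independent of $i$. So every subsequence has a further subsequence along which $\Lambda_i$ converges, in the Hausdorff metric, to a compact set $\Lambda\subset X_+$. By \eqref{shadow}, $S(t)\Lambda=\Lambda$.

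The set $\Lambda$ is chain transitive. Indeed, given $a,b\in\Lambda$ and $T>0$, choose chains in $\omega_i$ with times in $[T,2T]$ and errors less than $1/i$, whose end points project to points tending to $a$ and $b$. Project these chains. Replace the end points by $a$ and $b$, and each other point by a nearest point of $\Lambda$. By \eqref{shadow} and the uniform continuity of $S$ on compact sets, we obtain chains in $\Lambda$ whose errors tend to zero.

Proposition~\ref{prop:chain} gives $\Lambda=\{U\}$ for some $U\in\E$. By Step~3, $\omega_i=\{E_i(U)\}$ for large $i$ in the subsequence. As the solutions and the first subsequence were arbitrary, for large $i$ every $\omega$-limit set is one of the points $E_i(U)$. This proves (i) and (ii).

\smallskip\noindent\emph{Step 5: stability.}
The linearisation at $E_i(U)$ has the form \eqref{lin} with time-independent coefficients. For $\operatorname{Re}\sigma\ge0$, let $b=\cR_i(\sigma)a$ be the Neumann solution of
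\[
(\tau_i\sigma+1+c_4)b-D_ib_{xx}=c_3a .
\]
Testing with $b$ gives $\|b\|\le C\|a\|$ and $\|b_x\|\le CD_i^{-1/2}\|a\|$. Taking the mean of the equation then shows that $\cR_i(\sigma)\to\cR$ in operator norm on $L^2$, uniformly for bounded $\sigma$.

A number $\sigma$ with $\operatorname{Re}\sigma\ge0$ is an eigenvalue exactly when
\[
\mathcal T_i(\sigma)=\mathrm{Id}-(\sigma+1-\partial_x^2)^{-1}\bigl(c_1-c_2\cR_i(\sigma)\bigr)
\]
is not invertible. Testing the first eigenvalue equation with $a$ shows that all such eigenvalues satisfy $|\sigma|\le C$. The holomorphic families $\mathcal T_i$ converge in norm, uniformly for bounded $\sigma$, to the corresponding family $\mathcal T$ of \eqref{linlim}.

If $U$ is linearly stable, it follows that $E_i(U)$ is linearly stable for large $i$. Suppose instead that $U$ has an eigenvalue $\sigma_0$ with $\operatorname{Re}\sigma_0>0$. On a small circle about $\sigma_0$ the inverses $\mathcal T_i^{-1}$ are uniformly bounded for large $i$. If, along a subsequence, $\mathcal T_i$ were invertible throughout the disc, the maximum principle would bound $\mathcal T_i(\sigma_0)^{-1}$. Then $\mathcal T(\sigma_0)$ would be invertible, which it is not. Hence $E_i(U)$ is linearly unstable for large $i$.

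Assertion (iii) now follows from (ii), Theorem~\ref{thm:sel}, Lemma~\ref{lem:meagre} and Baire's theorem.
\end{proof}

\section{Conclusions}\label{sec:concl}

For both classical sets of exponents, the one-dimensional Gierer--Meinhardt mechanism with a sufficiently fast inhibitor always reaches a steady state. Beyond the Turing threshold that state is generically a single peak at one end. In this regime the non-local equation of \cite{KS} determines the number of steady states of the full system, their stability, and the possible limits of all its solutions.

Several cases are not covered. The condition $\gamma\ge4/5$ comes from the constants in Lemmas~\ref{lem:delta} and~\ref{lem:key}, and we have not proved convergence for $1/2<\gamma<4/5$. The thresholds in Theorem~\ref{thm:full} come from compactness arguments. They are not explicit, and the lengths $L\in\pi\mathbb N$ are excluded there. Finally, identity \eqref{dJ} holds in every dimension, but the reduction to monotone functions and Lemma~\ref{lem:key} are one-dimensional.

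\end{document}
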